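# Separable reduction and the normality of the Wijsman, slice and Mosco topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the space of nonempty closed subsets of a metric space $X$ is normal in the Wijsman topology if and only if $X$ is separable. Hence normality, paracompactness and metrizability are equivalent for Wijsman hyperspaces. This answers a question raised by Di Maio and Meccariello in 1998, for arbitrary metrics and without additional set-theoretic axioms. We also treat the closed convex subsets of a weakly compactly generated Banach space. There the Wijsman topology is normal exactly when the space is separable, and the slice topology is normal exactly when the dual is separable.

## 0. Introduction.

Throughout, $(X,d)$ is a nonempty metric space and $B(x,r)=\{y: d(x,y)<r\}$. For $x\in X$ and $A,F\subset X$ we write $d(x,F)=\inf\{d(x,y):y\in F\}$ and $d(A,F)=\inf\{d(a,F):a\in A\}$, with $d(x,\emptyset)=\infty$. A set is *$\epsilon$-separated* if distinct points of it are at distance at least $\epsilon$, and *separated* if this holds for some $\epsilon>0$. Finite sets count as countable, $\mathbb N=\{1,2,\dots\}$, and $\omega_1$ is the first uncountable ordinal.

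Let $CL(X)$ be the family of nonempty closed subsets of $X$. The *Wijsman topology* $\tau_W$ is the weakest topology on $CL(X)$ for which $F\mapsto d(x,F)$ is continuous for each $x\in X$. It is Hausdorff, and it is the topology meant when no other is named. If $X$ is a real Banach space, $\mathcal C(X)$ denotes the family of its nonempty closed convex subsets. The *slice topology* $\tau_S$ is the weakest topology on $\mathcal C(X)$ for which $C\mapsto d(W,C)$ is continuous for each bounded $W\in\mathcal C(X)$. It is finer than $\tau_W$, it is unchanged by passing to an equivalent norm, and in reflexive spaces it is the Mosco topology. See [Be] for these facts.

The normality problem has long been solved for two other classical hyperspace topologies. The Vietoris hyperspace is normal only when the underlying space is compact; this was proved by Keesling [K] under the continuum hypothesis and by Velichko [V] in general. Holá, Levi and Pelant [HLP] showed that the Fell hyperspace of a Hausdorff space is normal exactly when the space is locally compact and Lindelöf. For the Wijsman topology, which originates in [W], Lechicki and Levi [LL] proved that metrizability is equivalent to separability of $X$. This led Di Maio and Meccariello [DM] to the following question. If $CL(X)$ is normal in the Wijsman topology, must $X$ be separable?

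Several cases are known. Holá and Novotný [HN] gave a positive answer for linear metric spaces. Cao and Junnila [CJ] proved that $X$ is separable if $CL(X)$ is *hereditarily* normal. Hernández-Gutiérrez and Szeptycki [HS] proved that $CL(X)$ is not normal if $X$ is locally separable and its weight is a regular uncountable cardinal. The general question is one of the three open problems surveyed by Cao [C], where the uniformly discrete case is singled out as well. We show here that the answer is positive for every metric space.

Our method shares one step with the proof of the theorem of Borwein and Vanderwerff [BV, Theorem 3.2] that $\tau_W=\tau_S$ on $\mathcal C(X)$ if and only if the dual norm is *$w^*$-Kadec*, meaning that its unit sphere carries the same weak$^*$ and norm topologies. Their proof passes through a separable reduction [BV, Theorem 2.2]. Since a distance is an infimum, finitely many points of a set witness finitely many of its distances up to a small error. By collecting such witnesses countably many times, one turns a statement about nets into a statement about a single sequence in a separable space. We carry out a similar process inside a neighbourhood of one closed family of sets, and steer it so that the resulting sequence converges to a member of a second, disjoint closed family.

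Section 1 is purely metric. It shows that every nonseparable space contains one of two configurations. In Section 2 we set up the witnesses and use them to extract a particular kind of ball from normality. Section 3 contains the main result. In the first configuration such balls cannot exist, and in the second they allow us to build two closed families that cannot be separated. These three sections are self-contained. Section 4 returns to the setting of [BV] and deals with convex sets.

## 1. Separated sets in nonseparable spaces.

Every nonseparable metric space contains an uncountable separated set, because the union over $n$ of maximal $\frac1n$-separated sets is dense. For an uncountable set $D\subset X$, define the *essential distance* from $x$ to $D$ by
$$e(x,D)=\sup\{r\ge 0: B(x,r)\cap D\text{ is countable}\}.$$
This number is finite, and it does not change when countably many points are removed from $D$. We say that $D$ is *shielded* if it has a countable subset $C$ such that
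$$d(x,C)\le e(x,D)\quad\text{for all } x\in X.$$
Such a set $C$ is necessarily nonempty.

**Proposition 1.1.** *Suppose that every separated subset of $X$ of cardinality $\aleph_1$ is shielded, and let $D$ be one of these sets. Then there are a set $D_0\subset D$ with $D\setminus D_0$ countable and a partition of $D_0$ into countable sets such that, for each $x\in X$, the ball $B(x,e(x,D))$ meets at most one member of the partition.*

*Proof.* For $a\in D$ and rationals $0<r<r'$, put
$$N(a,r,r')=\{x\in B(a,r): B(x,r')\cap D\text{ is countable}\}.$$

**Claim.** For fixed $r<r'$, the set $N(a,r,r')$ is separable for all but countably many $a\in D$.

Suppose not. Then there are $\epsilon>0$ and an uncountable $A\subset D$ such that, for each $a\in A$, the set $N(a,r,r')$ contains an uncountable $2\epsilon$-separated set $S_a$. List $A$ as $(a_\eta)_{\eta<\omega_1}$, with each element repeated uncountably often. Recursively choose $x_\eta\in S_{a_\eta}$ so that $d(x_\eta,x_\zeta)\ge\epsilon$ for all $\zeta<\eta$. This is possible because each of the countably many balls $B(x_\zeta,\epsilon)$ contains at most one point of $S_{a_\eta}$. The set $E=\{x_\eta:\eta<\omega_1\}$ is separated and has cardinality $\aleph_1$.

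Let $C\subset E$ be countable. Each ball $B(x,r')$ with $x\in C$ contains only countably many points of $D$, so some $a\in A$ lies in none of these balls. On the other hand, $B(a,r)$ contains the uncountably many points $x_\eta$ for which $a_\eta=a$. Therefore
$$e(a,E)\le r<r'\le d(a,C).$$
Thus $E$ is not shielded, contrary to the hypothesis. The claim is proved.

Let $D_0$ consist of those $a\in D$ for which all the sets $N(a,r,r')$ are separable. By the claim, $D\setminus D_0$ is countable. For $a\in D_0$ fix a countable dense subset $Z(a,r,r')$ of each $N(a,r,r')$. Call $a,b\in D_0$ *linked* if both belong to $B(x,e(x,D))$ for some $x\in X$. In that case choose rationals with
$$\max\{d(x,a),d(x,b)\}<r<r'<e(x,D).$$
Then $x\in N(a,r,r')$, so $d(z,x)<r'-r$ for some $z\in Z(a,r,r')$. Hence $b$ belongs to the countable set $B(z,r')\cap D$. For a given $a$ there are only countably many triples $(r,r',z)$, so $a$ is linked to only countably many points. Being linked is a symmetric relation, and so the equivalence relation it generates has countable classes. These classes form the required partition. ∎

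**Theorem 1.2.** *Every nonseparable metric space $X$ contains a separated set $D$ of cardinality $\aleph_1$ and pairwise disjoint nonempty sets $Q_\xi\subset D$, $\xi<\omega_1$, satisfying one of the following conditions.*

*(A) For each $x\in X$ one has $d(x,Q_\xi)\le e(x,D)$ for all $\xi$, and the inequality is strict for at most one $\xi$.*

*(B) For each countable $C\subset D$ there is $y\in X$ with $\sup_\xi d(y,Q_\xi)<d(y,C)$.*

*Proof.* Assume first that every separated set of cardinality $\aleph_1$ is shielded. Fix such a set $D$, and take $D_0$ and its partition from Proposition 1.1. We choose countable sets $Q_\xi$ recursively, each a union of members of the partition. At stage $\xi$, the set $D'=D_0\setminus\bigcup_{\eta<\xi}Q_\eta$ omits only countably many points of $D$. It is shielded, so it has a nonempty countable subset $C$ with
$$d(x,C)\le e(x,D')=e(x,D)\quad\text{for all }x\in X.$$
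Let $Q_\xi$ be the union of the members of the partition that meet $C$. Then $Q_\xi$ is a countable subset of $D'$, and $d(x,Q_\xi)\le e(x,D)$ for all $x$. Strict inequality means that $Q_\xi$ meets $B(x,e(x,D))$, which for a given $x$ happens for at most one $\xi$. Thus (A) holds.

Now assume that some separated set $D=\{a_\alpha:\alpha<\omega_1\}$ of cardinality $\aleph_1$ is not shielded. Put $C_\alpha=\{a_\beta:\beta\le\alpha\}$, and choose $y_\alpha\in X$ and $r_\alpha$ with
$$e(y_\alpha,D)<r_\alpha<d(y_\alpha,C_\alpha).$$
Each set $B(y_\alpha,r_\alpha)\cap D$ is uncountable, so the classical disjoint refinement argument applies. Namely, well-order $\omega_1\times\omega_1$ in type $\omega_1$ and recursively choose pairwise distinct points
$$q(\xi,\alpha)\in B(y_\alpha,r_\alpha)\cap D\qquad(\xi,\alpha<\omega_1).$$
The sets $Q_\xi=\{q(\xi,\alpha):\alpha<\omega_1\}$ are pairwise disjoint. Any countable $C\subset D$ lies in some $C_\alpha$, and then $\sup_\xi d(y_\alpha,Q_\xi)\le r_\alpha<d(y_\alpha,C)$. Thus (B) holds. ∎

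## 2. Basic properties of Wijsman neighbourhoods.

For a separated set $D\subset X$, let $\mathcal S(D)$ be the family of all nonempty subsets of $D$. These are closed in $X$, and we give $\mathcal S(D)$ the topology inherited from $CL(X)$. This topology involves the distances from all points of $X$, so it may be strictly finer than the Wijsman topology of the metric space $D$. Part (b) below is the step that is iterated in [BV, Theorem 2.2].

**Proposition 2.1.** *Let $D$ be a separated subset of $X$.*

*(a) $\mathcal S(D)$ is closed in $CL(X)$. If a net $F_i$ converges to $F$ in $\mathcal S(D)$, then each point of $F$ is eventually in $F_i$, and each point of $D\setminus F$ is eventually outside $F_i$.*

*(b) If $\mathcal U$ is open in $\mathcal S(D)$ and $F\in\mathcal U$, then there is a nonempty finite $s\subset F$ such that $G\in\mathcal U$ whenever $s\subset G\subset F$.*

*(c) An increasing sequence in $\mathcal S(D)$ converges to its union.*

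*Proof.* (a) A set $F\in CL(X)$ lies in the closed set $D$ if and only if $d(x,F)\ge d(x,D)$ for all $x$, and this is a closed condition. If $D$ is $\epsilon$-separated, $a\in D$ and $G\in\mathcal S(D)$, then $d(a,G)=0$ when $a\in G$ and $d(a,G)\ge\epsilon$ otherwise. This gives the second assertion.

(b) There are $x_1,\dots,x_n\in X$ and $\eta>0$ such that $\mathcal U$ contains every $G\in\mathcal S(D)$ with $|d(x_j,G)-d(x_j,F)|<\eta$ for all $j$. Choose $a_j\in F$ with $d(x_j,a_j)<d(x_j,F)+\eta$, and let $s=\{a_1,\dots,a_n\}$.

(c) Apply (b) with $F$ equal to the union. ∎

A set $s$ as in (b) will be called a *witness* for $F\in\mathcal U$. The next proof adapts the classical argument that $\omega_1\times(\omega_1+1)$ is not normal. That space was brought to bear on the present problem in [CJ].

**Proposition 2.2.** *Let $D$ be separated and suppose $\mathcal S(D)$ is normal. Let $t\subset D$ be finite, possibly empty, and let $Q_\xi$, $\xi<\omega_1$, be pairwise disjoint nonempty subsets of $D\setminus t$ such that*
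$$\sup_\xi d(y,Q_\xi)<d(y,t)\quad\text{for some } y\in X. \tag{2.1}$$
*Then there are $\delta<\omega_1$, $x\in X$ and $r<d(x,t\cup Q_\delta)$ such that $B(x,r)$ meets infinitely many of the sets $Q_\xi$.*

*Proof.* For $I\subset\omega_1$ write $F(I)=t\cup\bigcup_{\xi\in I}Q_\xi$. Consider the disjoint families
$$\mathcal A=\{F([\alpha,\omega_1)):\alpha<\omega_1\},\qquad \mathcal B=\{F(\{\delta\}):\delta<\omega_1\}.$$
Suppose a net $F(I_i)$, with each $I_i$ nonempty, converges in $\mathcal S(D)$. By Proposition 2.1(a), the sets $I_i$ converge pointwise to a set $I$, and the limit of the net is $F(I)$. Moreover
$$d(y,F(I))\le\sup_\xi d(y,Q_\xi)<d(y,t),$$
so $I\ne\emptyset$. A nonempty pointwise limit of final segments is a final segment, and a nonempty pointwise limit of singletons is a singleton. Hence $\mathcal A$ and $\mathcal B$ are closed. Let $\mathcal U\supset\mathcal A$ and $\mathcal V\supset\mathcal B$ be disjoint open sets.

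Put $\alpha_0=0$. Given $\alpha_n$, take a witness $s_n$ for $F([\alpha_n,\omega_1))\in\mathcal U$, and choose a countable ordinal $\alpha_{n+1}>\alpha_n$ with $s_n\subset F([\alpha_n,\alpha_{n+1}))$. Let $\delta=\sup_n\alpha_n$ and $G_n=F([\alpha_n,\delta])$. Then
$$s_n\subset G_n\subset F([\alpha_n,\omega_1)),$$
so $G_n\in\mathcal U$ for all $n$. Therefore $G_n$ does not converge to $t\cup Q_\delta$, which lies in $\mathcal V$. Since the sets $G_n$ decrease and contain $t\cup Q_\delta$, there are $x\in X$ and $r$ with
$$\sup_n d(x,G_n)<r<d(x,t\cup Q_\delta).$$
For every $n$, the ball $B(x,r)$ thus meets some $Q_\xi$ with $\alpha_n\le\xi<\delta$. As $\alpha_n$ increases to $\delta$, infinitely many different $\xi$ occur. ∎

## 3. Normality and separability.

Proposition 2.2 will dispose of condition (A) at once. Under condition (B) we use normality twice, first to obtain a supply of balls and then to separate two families built from them. The last step of the proof is in the spirit of Stone's argument [Sto] for $\mathbb N^{\omega_1}$. However, it only needs the convergence of an increasing sequence, and so no copy of a product space has to be found.

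**Proposition 3.1.** *If $D$ and $(Q_\xi)_{\xi<\omega_1}$ are as in Theorem 1.2 and satisfy (B), then $\mathcal S(D)$ is not normal.*

*Proof.* Suppose that $\mathcal S(D)$ is normal. Let $\mathcal A$ be the closure of the family of all $F\in\mathcal S(D)$ that contain at least one $Q_\xi$. Every $F\in\mathcal A$ satisfies $d(y,F)\le\sup_\xi d(y,Q_\xi)$ for all $y\in X$. By (B),
$$\text{no member of }\mathcal A\text{ is countable.} \tag{3.1}$$

We now construct a closed family of countable sets. Since $D$ has $\aleph_1$ finite subsets, we can choose pairwise disjoint uncountable sets $I_t\subset\omega_1$, one for each finite $t\subset D$, including $t=\emptyset$. After deleting finitely many indices from each $I_t$, we may assume that $Q_\xi\cap t=\emptyset$ for $\xi\in I_t$. The sets
$$T_t=\bigcup_{\xi\in I_t}Q_\xi$$
are then pairwise disjoint, and $T_t\cap t=\emptyset$.

By (B), condition (2.1) holds for $t$ and the family $(Q_\xi)_{\xi\in I_t}$. Proposition 2.2 therefore provides a member $P_t$ of this family, a point $x_t\in X$, a number $r_t$, and distinct points $m(t,k)\in T_t$, $k\in\mathbb N$, such that
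$$d(x_t,m(t,k))<r_t<d(x_t,t\cup P_t)\quad\text{for all }k. \tag{3.2}$$
We call the points $m(t,k)$ the *markers* of $t$. By (3.2), none of them belongs to $P_t$.

A *branch* is a sequence $(t_n)_{n\ge0}$ of finite subsets of $D$ such that $t_0=\emptyset$ and
$$t_{n+1}=t_n\cup u_n\cup\{m(t_n,k_n)\},\quad\text{where } k_n\in\mathbb N,\ \ u_n\subset P_{t_n},\ \ |u_n|\le k_n. \tag{3.3}$$
Thus at each step we may add any finite subset of $P_{t_n}$, provided we also add a marker that bounds its size. The terms of a branch increase strictly, and $t_{n+1}\setminus t_n\subset T_{t_n}$. Since the sets $T_t$ are disjoint, the union $H$ of the branch satisfies
$$H\subset\bigcup_n T_{t_n}\quad\text{and}\quad H\cap T_{t_n}=t_{n+1}\setminus t_n=u_n\cup\{m(t_n,k_n)\}. \tag{3.4}$$
In particular, $H$ meets $T_t$ only if $t$ is a term of the branch. Let $\mathcal B$ be the closure in $\mathcal S(D)$ of the family of all unions of branches.

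**Claim.** Every member of $\mathcal B$ is countable.

Let $G$ be the limit of a net $H_i$, where $H_i$ is the union of a branch $b_i$. We use Proposition 2.1(a) repeatedly. Put
$$\Sigma=\{t: G\cap T_t\ne\emptyset\}.$$
Each point of $G$ lies in some $H_i$, so $G\subset\bigcup_{t\in\Sigma}T_t$. If $t\in\Sigma$, then eventually $H_i$ meets $T_t$, and so eventually $t$ is a term of $b_i$. This has two consequences. First, $t\subset H_i$ eventually, whence $t\subset G$. Second, any two members of $\Sigma$ are eventually terms of the same branch $b_i$. Hence $\Sigma$ is a chain of finite sets, and so it is countable. It remains to show that $G\cap T_t$ is finite for each $t\in\Sigma$.

Fix $t\in\Sigma$. We first check that $G$ contains a marker of $t$. If some $t'\in\Sigma$ properly contains $t$, then $t'$ comes after $t$ on a branch. So $t'$ contains a marker of $t$, and we know that $t'\subset G$.

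Otherwise $t$ is the largest member of $\Sigma$. For every other $t'\in\Sigma$, (3.4) shows that $H_i\cap T_{t'}\subset t$ eventually, and hence $G\cap T_{t'}\subset t$. Applying (3.4) to $t$ itself, we obtain
$$G\subset t\cup P_t\cup\{m(t,k):k\in\mathbb N\}.$$
Eventually each $H_i$ contains some marker of $t$, so (3.2) gives
$$d(x_t,G)=\lim_i d(x_t,H_i)\le r_t<d(x_t,t\cup P_t).$$
Thus $G\not\subset t\cup P_t$, and again $G$ contains a marker of $t$.

Let $m(t,k)\in G$. Eventually $m(t,k)\in H_i$, and then $|H_i\cap T_t|\le k+1$ by (3.3) and (3.4). Every finite subset of $G$ is eventually contained in $H_i$, so $|G\cap T_t|\le k+1$. This proves the claim.

By the claim and (3.1), the closed families $\mathcal A$ and $\mathcal B$ are disjoint. Let $\mathcal U\supset\mathcal A$ and $\mathcal V\supset\mathcal B$ be disjoint open sets. We build a branch by collecting witnesses. Start with $t_0=\emptyset$. Given $t_n$, the set $t_n\cup P_{t_n}$ belongs to $\mathcal A$, so there is a witness $s_n$ for $t_n\cup P_{t_n}\in\mathcal U$. Put $u_n=s_n\setminus t_n$ and $k_n=|u_n|+1$, and define $t_{n+1}$ by (3.3). Since
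$$s_n\subset t_n\cup u_n\subset t_n\cup P_{t_n},$$
each set $t_n\cup u_n$ lies in $\mathcal U$. These sets increase to the union $H$ of the branch, so they converge to $H$ by Proposition 2.1(c). But $H\in\mathcal B\subset\mathcal V$, which contradicts $\mathcal U\cap\mathcal V=\emptyset$. ∎

We can now answer the question of Di Maio and Meccariello.

**Theorem 3.2.** *Let $(X,d)$ be any metric space, and give $CL(X)$ the Wijsman topology. Then these conditions are equivalent.*

*(a) $X$ is separable.*

*(b) $CL(X)$ is metrizable.*

*(c) $CL(X)$ is paracompact.*

*(d) $CL(X)$ is normal.*

*(e) $\mathcal S(D)$ is normal for every separated set $D\subset X$ of cardinality at most $\aleph_1$.*

*Proof.* (a) $\Rightarrow$ (b): This is in [LL]. Distance functions are $1$-Lipschitz, so if $(x_n)$ is dense in $X$, then $F\mapsto(d(x_n,F))_n$ embeds $CL(X)$ in $\mathbb R^{\mathbb N}$.

The implications (b) $\Rightarrow$ (c) $\Rightarrow$ (d) hold for all Hausdorff spaces, and (d) $\Rightarrow$ (e) follows from Proposition 2.1(a).

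(e) $\Rightarrow$ (a): Suppose that (e) holds and $X$ is not separable. Take $D$ and $(Q_\xi)$ from Theorem 1.2. Proposition 3.1 rules out (B), so (A) holds. For any $y\in X$ we then have
$$\sup_\xi d(y,Q_\xi)\le e(y,D)<\infty=d(y,\emptyset).$$
Hence Proposition 2.2 applies with $t=\emptyset$. It gives $\delta$, $x$ and $r$ such that
$$d(x,Q_\xi)<r<d(x,Q_\delta)\le e(x,D)$$
for infinitely many $\xi$. This contradicts (A). ∎

Different compatible metrics usually give different Wijsman topologies, so the following consequence is worth recording.

**Corollary 3.3.** *If the Wijsman hyperspace of a metrizable space is normal for one compatible metric, then it is metrizable for every compatible metric.*

Proposition 2.1 remains true if one adds functionals $F\mapsto d(W,F)$ to those defining the topology. Theorem 3.2 does not, as the next example shows. What is special to the Wijsman topology is the exchange in Proposition 1.1, where the centres of balls become the points of a new separated set.

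**Example 3.4.** *Give $X=\omega_1$ the metric with values $0$ and $1$. The topology on $CL(X)$ generated by the functionals $d(W,\cdot)$, where $W$ is a singleton or a nonempty initial segment, is paracompact.*

*Proof.* The families $\{F:\min F=\alpha\}$ are open and partition $CL(X)$. On each of them the distance to any initial segment is constant. Hence the family indexed by $\alpha$ is homeomorphic to the compact cube $\{0,1\}^{(\alpha,\omega_1)}$. A topological sum of compact Hausdorff spaces is paracompact. ∎

## 4. Convex sets and the slice topology.

In this section $X$ is a real Banach space. Theorem 3.2 does not decide whether $\mathcal C(X)$ is normal, since the sets in its proof are not convex. We settle this when $X$ is *weakly compactly generated* (WCG), that is, the closed linear span of a weakly compact set. The following known results will be used.

(i) The product $\mathbb N^{\omega_1}$ is not normal (Stone [Sto]).

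(ii) A separable normal space has no closed discrete subset of cardinality $2^{\aleph_0}$ (Jones's lemma; see [E]).

(iii) Every WCG space has a biorthogonal system $(x_\gamma,f_\gamma)_{\gamma\in\Gamma}$ such that the $x_\gamma$ span a dense subspace and $\{x_\gamma:\gamma\in\Gamma\}\cup\{0\}$ is weakly compact (Amir and Lindenstrauss [AL]; see [HMVZ, Chapter 6]).

(iv) If $Y$ is separable and $Y^*$ is not, then the unit sphere of $Y^*$ contains a norm-separated set of cardinality $2^{\aleph_0}$ (Stegall [Ste]).

(v) If $X^*$ is separable, then $X$ has an equivalent norm whose dual norm is locally uniformly rotund, and hence $w^*$-Kadec (see [DGZ, Chapter II]).

Closed copies of uncountable powers of $\mathbb N$ in Wijsman hyperspaces go back to Chaber and Pol [CP]. Here is a convex version.

**Proposition 4.1.** *Suppose $X$ contains a nonseparable weakly compact set, and let $\tau$ be a topology on $\mathcal C(X)$ with $\tau_W\subset\tau\subset\tau_S$. Then $(\mathcal C(X),\tau)$ contains a closed copy of $\mathbb N^{\omega_1}$, and so it is not normal.*

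*Proof.* Apply (iii) to the closed span of the weakly compact set, and extend the $f_\gamma$ to $X$. The set $\Gamma$ is uncountable. A weak cluster point of a sequence of distinct $x_\gamma$ lies in $\{x_\gamma:\gamma\in\Gamma\}\cup\{0\}$ and is annihilated by every $f_\gamma$, so it is $0$. Consequently,
$$\{\gamma:|f(x_\gamma)|\ge\eta\}\ \text{ is finite for all } f\in X^*\text{ and }\eta>0. \tag{4.1}$$
For some $M$ there are uncountably many $\gamma$ with $\|x_\gamma\|\le M$ and $\|f_\gamma\|\le M$. Label $\aleph_1$ of them by the pairs $(\alpha,k)$, where $\alpha<\omega_1$ and $k=0,1,2,\dots$. Let $\epsilon=1/(2M^2)$, and for $g\in\mathbb N^{\omega_1}$ put
$$C_g=\overline{\operatorname{conv}}\bigl(\{0\}\cup\{x_{\alpha,0}+\epsilon x_{\alpha,g(\alpha)}:\alpha<\omega_1\}\bigr).$$
On $C_g$ we have
$$f_{\alpha,g(\alpha)}=\epsilon f_{\alpha,0}\quad\text{and}\quad f_{\alpha,k}=0\ \text{ for } k\in\mathbb N\setminus\{g(\alpha)\}. \tag{4.2}$$
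In particular, $g\mapsto C_g$ is injective.

We show that this map is $\tau_S$-continuous. Let $g_i\to g$, and let $W\in\mathcal C(X)$ be bounded. Each finite convex combination of the generators of $C_g$ is eventually in $C_{g_i}$, so $\limsup_i d(W,C_{g_i})\le d(W,C_g)$. If $d(W,C_g)>0$, the separation theorem gives $f\in X^*$ of norm one with
$$\inf_W f-\sup_{C_g}f=d(W,C_g).$$
Let $\eta>0$. By (4.1), $\sup_k|f(x_{\alpha,0}+\epsilon x_{\alpha,k})|\le\eta$ for all but finitely many $\alpha$. Eventually $g_i$ agrees with $g$ at the exceptional $\alpha$. Since $0\in C_g$, we then have $\sup_{C_{g_i}}f\le\sup_{C_g}f+\eta$, and so $d(W,C_{g_i})\ge d(W,C_g)-\eta$. This proves continuity.

Conversely, suppose a net $C_{g_i}$ converges in $\tau_W$ to some $C\in\mathcal C(X)$, and fix $\alpha$. Then $d(x_{\alpha,0},C)\le\epsilon M<1/M$, so there is $z\in C$ with $f_{\alpha,0}(z)>0$. Choose $z_i\in C_{g_i}$ with $\|z-z_i\|\le 2d(z,C_{g_i})$, so that $z_i\to z$. If $g_i(\alpha)\ne g_j(\alpha)$, then (4.2) yields
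$$\epsilon f_{\alpha,0}(z_i)=f_{\alpha,g_i(\alpha)}(z_i-z_j)\le M\|z_i-z_j\|.$$
This is impossible when $i$ and $j$ are sufficiently large. Hence $g_i(\alpha)$ is eventually constant. So $g_i$ converges to some $g$, and $C=C_g$ by continuity. Thus $g\mapsto C_g$ is a $\tau$-homeomorphism onto a $\tau$-closed set, and (i) completes the proof. ∎

The next result rests on the correspondence between convergence of hyperplanes and convergence in the dual sphere. This correspondence is due to Beer and is exploited in [BV, Proposition 2.3]. Recall that $X$ is an *Asplund space* if each of its separable subspaces has a separable dual.

**Proposition 4.2.** *If $(\mathcal C(X),\tau_S)$ is normal, then $X$ is an Asplund space.*

*Proof.* Suppose $Y$ is a separable closed subspace with $Y^*$ nonseparable. As in Proposition 2.1(a), $\mathcal C(Y)$ is closed in $(\mathcal C(X),\tau_S)$, so it is normal in the relative topology.

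It is also separable. Indeed, given $C\in\mathcal C(Y)$, bounded sets $W_1,\dots,W_n\in\mathcal C(X)$ and $\eta>0$, pick $c_j\in C$ with $d(c_j,W_j)<d(W_j,C)+\eta$. Move each $c_j$ by less than $\eta$ into a fixed countable dense subset of $Y$. The convex hull $K$ of the resulting points satisfies $|d(W_j,K)-d(W_j,C)|<2\eta$ for all $j$.

Let $\Lambda$ be a set as in (iv), and write $H_f=\{y\in Y:f(y)=1\}$ for $f\in Y^*$. The sets $H_f$, $f\in\Lambda$, are distinct. To contradict (ii), it suffices to show that every $\tau_S$-convergent net $H_{f_i}\to C$ with $f_i\in\Lambda$ has a constant subnet.

Pass to a subnet such that $f_i$ converges weak$^*$ to some $f$. For $y\in Y$ we have
$$d(y,C)=\lim_i|f_i(y)-1|=|f(y)-1|.$$
Fix $z\in C$, so that $f(z)=1$. For $R>0$, the set $W=\{y\in\ker f:\|y\|\le R\}$ satisfies $d(W,C)=1$. Hence $H_{f_i}$ eventually misses $W$, which forces $|f_i|<1$ on $W$. As $R$ is arbitrary, the restrictions of the $f_i$ to $\ker f$ tend to $0$ in norm. Since also $f_i(z)\to f(z)$, we get $\|f_i-f\|\to0$. The set $\Lambda$ is separated, so $f_i$ is eventually constant. ∎

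**Theorem 4.3.** *Let $X$ be a WCG Banach space.*

*(a) $(\mathcal C(X),\tau_W)$ is normal if and only if $X$ is separable.*

*(b) $(\mathcal C(X),\tau_S)$ is normal if and only if $X^*$ is separable.*

*In both cases, normality is equivalent to metrizability.*

*Proof.* If either topology is normal, then $X$ is separable by Proposition 4.1. If $\tau_S$ is normal, Proposition 4.2 then shows that $X^*$ is separable.

The converse statements are known; see [Be]. If $X$ is separable, then $\tau_W$ is metrizable by Theorem 3.2. If $X^*$ is separable, pass to the norm given by (v). This does not change $\tau_S$, and by [BV, Theorem 3.2] it makes $\tau_S$ equal to the metrizable Wijsman topology of the new norm. ∎

**Corollary 4.4.** *The Mosco topology on the nonempty closed convex subsets of a reflexive Banach space is normal if and only if the space is separable.*

*Proof.* A reflexive space is WCG, its Mosco and slice topologies agree, and it is separable exactly when its dual is. Apply Theorem 4.3(b). ∎

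We do not know whether Theorem 4.3 holds for all Banach spaces. By Propositions 4.1 and 4.2, a counterexample to (b) would have to be a nonseparable Asplund space in which every weakly compact set is separable.
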